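\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,euscript}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\EuScript F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\E}{{\bf E}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\HH}{{\rm HH}}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Formal groups, Hochschild homology\\ and the Riemann-Roch theorem}
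\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a Todd morphism on the Hochschild complex attached to any one-dimensional formal group law, for a smooth scheme over any base, and prove a Riemann-Roch theorem for it in all characteristics. Markarian's theorem corresponds to the exponential map from the additive group to the multiplicative one. The Todd morphisms compute all genera, and every multiplicative trace is one of them.
\end{abstract}

\section*{Introduction}

What remains of the Riemann-Roch theorem in Hochschild homology when the exponential series does not exist?

Let $X$ be a smooth variety of dimension $n$, and let $\Fc=\Delta^*\Oc_\Delta$ be its Hochschild chain complex. There are a morphism $\Td\colon\Fc\to\omega[n]$ and classes $\Ch(E)\in H^0(X,\Fc)$ such that $\chi(E)=\int\Td\circ\Ch(E)$ when $X$ is proper. Building on \cite{TT}, Markarian \cite{Ma} proved that the Hochschild-Kostant-Rosenberg (HKR) isomorphism $\Fc\simeq\bigoplus\Omega^i[i]$ turns $\Ch$ into the Chern character, and $\Td$ into multiplication by the Todd class followed by projection to $\omega[n]$. The second assertion is an identity of morphisms in the derived category of $X$, and so says more than the numerical formula.

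This requires characteristic zero or large. The later proofs and extensions \cite{Ra,Gr,Yu,CG,KP,NS} are in characteristic zero, and in small characteristic the HKR isomorphism need not exist \cite{ABM}.

We treat the two sides of the theorem as the values of one construction at the multiplicative and the additive group. Moulinos, Robalo and To\"en \cite{MRT,Mo} attached a Hochschild complex $\Fc_F$ to every formal group law $F$. In Section \ref{calculus} we equip it with Chern classes and with a morphism
\[
\Td_F\colon\Fc_F\to\omega[n]
\]
which makes it self-dual. The base is arbitrary and $X$ need not be proper. For the multiplicative law this is Markarian's morphism, and for the additive law it is the projection onto top forms.

Section \ref{RR} contains the Riemann-Roch theorem (Theorem \ref{main}). An isomorphism of laws $\theta\colon F\to F'$ induces $\E_\theta\colon\Fc_{F'}\simeq\Fc_F$, and
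\[
\Td_{F'}=\Td_F\circ\Bigl(\prod_j\frac{t_j}{\theta(t_j)}\Bigr)\circ\E_\theta ,
\]
where the $t_j$ are the Chern roots of the tangent bundle. The series $1-e^{-x}$ gives Markarian's theorem. The series $1-(1-x)^k$ and $x+x^p$ give the Adams-Riemann-Roch theorem and the Wu formula, also as identities in the derived category.

We then show that, for proper $X$, the integral of $\Td_F(1)$ is the genus of $X$ attached to $F$, in every characteristic and for every height (Theorem \ref{genus}). Every multiplicative trace on $\Fc_F$ is the Todd morphism of a unique coordinate (Theorem \ref{all}). The direct images defined by $\Td_F$ and coherent duality send zero loci to top Chern classes, and they satisfy a Grothendieck-Riemann-Roch formula (Theorem \ref{GRR}). Finally, the family $x+y-\lambda xy$ yields Markarian's identity over an arbitrary base, with the smallest possible denominator (Theorem \ref{integral}). Singular schemes and cyclic homology are not treated.

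Several ideas are borrowed. Kondyrev and Prikhodko \cite{KP} describe the Todd class in characteristic zero as the ratio of two trivializations of the dualizing sheaf of the loop space. They attribute this idea to Feigin, Kontsevich and Gaitsgory, and Naef and Safronov \cite{NS} develop it for stacks. These papers are the closest to ours, and the definition of $\Td_F$ carries their idea over to all formal groups and all rings. The series $x/\theta(x)$ is familiar from the Riemann-Roch theorem for oriented theories \cite{Pa}; for Gysin maps without homotopy invariance see \cite{AHI}. Those theories do not provide an $\Oc_X$-linear morphism such as $\Td_F$. Lemma \ref{rigid} adapts Grivaux's use of the normal cone and the diagonal \cite{Gr}. The denominators in Theorem \ref{integral} are those of Adams \cite{Ad} and of Pappas's theorem in Chow groups \cite{Pp}.

\subsection*{Notations}

\noindent
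$R$ is a commutative ring, $S$ is an $R$-scheme, and $X\to S$ is smooth, separated, of finite type and of relative dimension $n$. Products and the bundles $T$, $\Omega^i$, $\omega=\Omega^n$ are relative to $S$. A vector bundle is identified with its total space.

\smallskip\noindent
All functors are derived. Derived schemes are modelled on simplicial commutative rings.

\smallskip\noindent
A \emph{law} is a one-dimensional commutative formal group law. We put $F_a=x+y$ and $F_m=x+y-xy$. An isomorphism $\theta\colon F\to F'$ is a series in $xR[[x]]$ with invertible linear coefficient such that $\theta(F(x,y))=F'(\theta(x),\theta(y))$.

\smallskip\noindent
The morphism $can\colon\Oc_\Delta\to p_2^*\omega[n]$ on $X\times X$ is given in \'etale coordinates $z_j$ as follows. Project the Koszul complex of the functions $p_2^*z_j-p_1^*z_j$ to its last term, and send the generator to $dz_1\wedge\dots\wedge dz_n$. We use $can$ to identify $\omega[n]$ with the relative dualizing complex. This fixes the traces $\Tr_g$ of proper morphisms $g$, and in particular $\int$. They commute with base change and products; see \cite{Li} for duality.

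\smallskip\noindent
$\Fc=\Delta^*\Oc_\Delta$ and $\Td=\Delta^*can$. For a perfect complex $E$, applying $\Delta^*$ to $p_2^*E\to\Delta_*E=p_1^*E\otimes\Oc_\Delta$ gives $m_E\colon E\to E\otimes\Fc$. Its trace is $\Ch(E)$. For $X$ proper over an affine base,
\begin{equation}\label{chi}
\chi(E)=\int\Td\circ\Ch(E)\quad\text{in }\Gamma(S,\Oc).
\end{equation}
This is \cite[Theorem 4]{Ma}. The proof there uses only Serre duality and the K\"unneth formula, and it applies over any ring once $H^*(E)$ is replaced by the perfect complex $R\Gamma(X,E)$.

\smallskip\noindent
$\At\colon\Oc_\Delta\to\Delta_*\Omega^1[1]$ is the class of the first neighbourhood of the diagonal, and $\at(E)=p_{2*}(\At\otimes p_1^*E)$. Their $i$-fold iterates, followed by the wedge product, are $\At^i$ and $\at^i(E)\colon E\to E\otimes\Omega^i[i]$.

\section{Hochschild calculus of a formal group}\label{calculus}

\subsection{The Hochschild complex}

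Let $F$ be a law over $R$ and let $H$ be its Cartier dual. Thus $\Oc(H)$ is the free module on the linear forms $\beta_i$ dual to the monomials $x^i\in R[[x]]$. Its product is dual to $x\mapsto F(x,y)$, and its coproduct is dual to the product of series. The points of $H$ are the series $h$ with $h(0)=1$ and $h(F(x,y))=h(x)h(y)$.

Let $e\colon\Spec R\to BH$ be the base point. We have $e^*e_*\Oc=\Oc(H)$, so adjunction gives an isomorphism of rings
\[
\End(e_*\Oc)=\Hom_R(\Oc(H),R)=R[[x]].
\]
The element $x$ sends $\beta_i$ to $\beta_{i-1}$ and $\beta_0$ to zero. Hence the sequence
\begin{equation}\label{res}
0\longrightarrow\Oc\longrightarrow e_*\Oc\stackrel{x}{\longrightarrow}e_*\Oc\longrightarrow0
\end{equation}
is exact.

Let $V$ be a quasi-coherent complex on the base change of $BH$ to a derived scheme, and write $R\Gamma$ for the direct image to that scheme. The ring $R[[x]]$ acts on $e^*V=R\Gamma(V\otimes e_*\Oc)$. Explicitly, $g$ acts as
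\[
R\Gamma(V\otimes e_*\Oc)\stackrel{e^*}{\longrightarrow}e^*V\otimes\Oc(H)\stackrel{g}{\longrightarrow}e^*V,
\]
and the first arrow is the coaction. By \eqref{res},
\begin{equation}\label{fib}
R\Gamma(V)=\fib(x\colon e^*V\to e^*V).
\end{equation}

\begin{definition}[\cite{MRT,Mo}]
Let $\Lc_FX=\Map_S(BH,X)$ be the derived mapping stack, and let $\pi\colon\Lc_FX\to X$ be evaluation at $e$. The \emph{Hochschild complex} of $F$ is $\Fc_F=\Fc_F(X)=\pi_*\Oc$. We put $\HH_F(X)=H^0(X,\Fc_F)$.
\end{definition}

The functor $\Lc_F$ commutes with products and with base change. Let $\ev\colon BH\times\Lc_FX\to X$ be the universal map. For a perfect complex $E$ on $X$, the element $x$ acts on $e^*\ev^*E=\pi^*E$. We denote this endomorphism by $A_E$, and we also regard it as a morphism $E\to E\otimes\Fc_F$. It plays the part of the Atiyah class.

A closed immersion $j\colon Z\to Y$ of derived schemes is \emph{quasi-smooth of codimension $n$} if it is locally the derived zero locus of $n$ functions. Suppose that its classical truncation is finitely presented. Then this holds if and only if $\mathbb L_{Z/Y}[-1]$ is locally free of rank $n$ \cite[\S2.3]{KR}. The dual of this bundle is the normal bundle $N$.

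\begin{prop}\label{loop}
\begin{enumerate}
\item $\Lc_FX$ is a derived scheme with classical truncation $X$, and $\pi$ is a quasi-smooth closed immersion of codimension $n$.
\item Every $g\in xR[[x]]$ defines a morphism $\nu_g\colon N\to\pi^*T$. The morphism $\nu_x$ is invertible, and $\nu_{hg}=h\circ\nu_g$ for $h\in R[[x]]$.
\item $\Fc_F$ is perfect, and $\nu_x$ identifies its cohomology algebra with the exterior algebra: $\mathcal H^{-i}(\Fc_F)=\Omega^i$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $S=\Spec R$. The value of $\Lc_FX$ on a simplicial $R$-algebra $B$ is the limit of the cosimplicial space $X(B\otimes\Oc(H)^{\otimes\bullet})$. For discrete $B$ this is $X(B)$. Since $\Oc(H)$ is flat, the functor inherits from $X$ the properties of being a sheaf, nilcomplete and infinitesimally cartesian.

Put $V=\ev^*T$. By \eqref{fib}, the derivations with values in a $B$-module $M$ are computed by $R\Gamma(V\otimes M)=\fib(A_T)\otimes M$. So there is a cotangent complex, dual to $R\Gamma(V)$. A functor with these properties whose truncation is a scheme is a derived scheme, by Lurie's criterion \cite[Appendix C]{TV}.

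Let $Q=e_*\Oc/\Oc$. The cone of the differential $R\Gamma(V)\to e^*V$ of $\pi$ is $N=R\Gamma(V\otimes Q)$. A series $g$ without constant term kills $\Oc\subset e_*\Oc$, so it gives a map $Q\to e_*\Oc$. Let $\nu_g$ be the induced map $N\to e^*V$. It is invertible for $g=x$ by \eqref{res}, and the formula for $\nu_{hg}$ is immediate. This proves the first two statements.

Locally $\Fc_F$ is the Koszul algebra of $n$ functions on $X$. These functions are zero, because the truncation is all of $X$. Hence the cohomology algebra is the exterior algebra on $N^\vee|_X$.
\end{proof}

\subsection{Chern classes}

The multiplication $(\tau_{\le-1}\Fc_F)^{\otimes(n+1)}\to\Fc_F$ is zero, because its source lies in degrees $\le-n-1$ and its target in degrees $\ge-n$. Therefore the kernel of $\HH_F(X)\to H^0(X,\Oc)$ has vanishing $(n+1)$-st power.

On the constant maps $X\subset\Lc_FX$ the representation $\ev^*E$ is trivial. So $A_E$ factors through $E\otimes\tau_{\le-1}\Fc_F$, and $A_E^{n+1}=0$. It follows that a series $h$ acts on $\pi^*E$ as the polynomial $h(A_E)$.

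\begin{definition}
The \emph{Chern classes} $c_i^F(E)\in\HH_F(X)$ of a vector bundle $E$ of rank $r$ are the coefficients of $\det(1+tA_E)$.
\end{definition}

For $i>0$ they lie in the nilpotent ideal above. So we can substitute them for the elementary symmetric functions in any symmetric power series $P(x_1,\dots,x_r)$. We denote the result by $P_F(E)$. The pair $(\pi^*E,A_E)$ is pulled back from the stack $[\mathfrak{gl}_r/GL_r]$. Consequently
\[
\det h(A_E)=P_F(E)\quad\text{for }P=h(x_1)\cdots h(x_r).
\]
The Chern classes commute with pull-back and satisfy the Whitney formula. By the definition of the product in $\Oc(H)$, the first Chern class of a tensor product of line bundles is given by $F$.

\subsection{The Todd morphism}

We need the fundamental local isomorphism in a form compatible with derived base change. The argument is known; compare \cite{HL}, and \cite{KR,He} for the deformation space. We include it because the base is arbitrary.

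\begin{lemma}\label{fli}
For a quasi-smooth closed immersion $j\colon Z\to Y$ of codimension $n$ there is a natural isomorphism
\[
\kappa\colon\Oc_Z\longrightarrow\det N^\vee[n]\otimes j^!\Oc_Y,
\]
which commutes with derived base change and with products. If $Z$ is the zero locus of a section of a bundle, then $\kappa$ is adjoint to the projection of the Koszul complex to its last term.
\end{lemma}

\begin{proof}
The complex $j_*\Oc_Z$ is locally a Koszul complex. Hence $j^!\Oc_Y[n]$ is a line bundle whose formation commutes with base change and products.

Define a functor $\mathcal D$ over $Y\times\A^1$ as follows. A point over $W\to Y\times\A^1$ is a lift to $Z$ of the map $W\times_{\A^1}\{0\}\to Y$. This functor is $\mathbb G_m$-equivariant, and it commutes with base change and with products over $\A^1$. There is a tautological map $\tilde\jmath\colon Z\times\A^1\to\mathcal D$.

If $j$ is the zero section of a bundle $E$, a lift is a way of dividing a section of $E$ by the coordinate $t$ of $\A^1$. Then $\mathcal D=E\times\A^1$ and $\tilde\jmath$ is the zero section. Any $j$ is locally a base change of a zero section. So $\tilde\jmath$ is always a quasi-smooth closed immersion of derived schemes.

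The fibre of $\tilde\jmath$ at $t=1$ is $j$. For $W$ over $t=0$, the scheme $W\times_{\A^1}\{0\}$ is the trivial square-zero extension of $W$ by $\Oc_W[1]$. Hence the fibre at $t=0$ is the zero section of $N$.

The graded invertible $\Oc_Z[t]$-module $\tilde\jmath^{\,!}\Oc[n]$ is freely generated by its lowest graded piece. Its fibres at $0$ and $1$ are thus canonically isomorphic. The fibre at $1$ is $j^!\Oc_Y[n]$, and the Koszul complex identifies the fibre at $0$ with $\det N$. This defines $\kappa$, and each step commutes with base change and products. For a zero section the family is constant, so $\kappa$ is the Koszul isomorphism. The case of a zero locus follows by base change.
\end{proof}

\begin{definition}
The \emph{Todd morphism} $\Td_F\colon\Fc_F\to\omega[n]$ is adjoint to
\begin{equation}\label{vol}
\Oc_{\Lc_FX}\stackrel{\kappa}{\longrightarrow}\det N^\vee[n]\otimes\pi^!\Oc
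\xrightarrow{(\det\nu_x^\vee)^{-1}}\pi^*\omega[n]\otimes\pi^!\Oc=\pi^!\omega[n].
\end{equation}
\end{definition}

By Lemma \ref{fli} it commutes with base change and products, and it induces the identity on $\mathcal H^{-n}$. Since \eqref{vol} is invertible, multiplication followed by $\Td_F$ gives an isomorphism
\begin{equation}\label{dual}
\Fc_F\simeq R\mathcal Hom(\Fc_F,\omega[n]).
\end{equation}

We shall use gradings in the following way. Let $F$ be a law over a graded ring $\Gamma$, homogeneous of degree $-1$ when $x$ and $y$ have degree $-1$. Apply the constructions to the base change of $X$ to $\Gamma$. The group $\mathbb G_m$ acts compatibly on $\Spec\Gamma$ and on $H$, hence on everything above. So $\Fc_F$ is a graded complex, with $\mathcal H^{-i}=\Omega^i\otimes\Gamma$ and with $\Omega^i$ placed in degree $-i$. The morphism $A_E$ has degree $-1$, and $\Td_F$ has degree $0$.

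\subsection{The additive and the multiplicative law}

\begin{prop}\label{classical}
\begin{enumerate}
\item For $F=F_m$ we have $\Fc_F=\Fc$, $\Td_F=\Td$ and $(1-A_E)^{-1}=m_E$.
\item For $F=F_a$ we have $\Fc_F=\bigoplus\Omega^i[i]$ as algebras, $\Td_F$ is the projection to $\omega[n]$, and $A_E=\at(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case let $D\subset H$ consist of the two points $1-x$ and $1$. In the second let $D=\Spec R[\epsilon]/\epsilon^2$, embedded by the point $1+\epsilon x$. Then $M=\Map(D,X)$ is $X\times X$ or $T$ respectively. Let $s\colon X\to M$ be the inclusion of the constant maps, and let $q\colon M\to X$ be evaluation at $1\in D$. In the first case $q=p_2$.

The linear form $x$ factors through $\Oc(D)/R$ and trivializes it. In the first case it is the value at $1$ minus the value at $1-x$. In the second it is the coefficient of $\epsilon$. Thus it identifies the normal bundle $T\otimes\Oc(D)/R$ of $s$ with $T$, and Lemma \ref{fli} gives a morphism $\gamma\colon s_*\Oc\to q^*\omega[n]$.

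In the second case $\gamma$ is the projection of the Koszul complex of the zero section. In the first case $\gamma=can$. Indeed, both are adjoint to maps of line bundles on the ordinary scheme $X$, and they agree locally.

The scheme $D$ maps to $H=\Spec R\times_{BH}\Spec R$. This gives a morphism
\[
\rho\colon\Lc_FX\to X\times_MX,
\]
whose composite with the first projection is $\pi$. Identify the two projections by means of $q$. On normal bundles, $\rho$ induces the map
\[
R\Gamma(V\otimes Q)\stackrel{e^*}{\longrightarrow}\pi^*T\otimes\Oc(H)/R\longrightarrow\pi^*T\otimes\Oc(D)/R\stackrel{x}{\longrightarrow}\pi^*T,
\]
which is $\nu_x$. So $\rho$ is an isomorphism on truncations and on cotangent complexes, and is therefore an isomorphism. Base change now gives $\Fc_F=s^*s_*\Oc$ and, by Lemma \ref{fli}, $\Td_F=s^*\gamma$. This proves the assertions about $\Fc_F$ and $\Td_F$.

In the first case the maps $p_1,p_2$ give two isomorphisms $t_1,t_2$ from the pull-back of $E$ by the first projection of $X\times_MX$ to its pull-back by the second. They are the actions of the points $1-x$ and $1$. By its definition $m_E=t_1^{-1}t_2$, which is $(1-A_E)^{-1}$.

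In the second case pull $E$ back by the universal map $M\times D\to X$. On $M$ the result is an extension of $q^*E$ by $\epsilon\,q^*E$. It is the push-out of the jet extension along $q^*\Omega^1\to I\subset\Oc_M$, where $I$ is the ideal of the zero section. Its class therefore has a lift
\[
\xi\colon q^*E\xrightarrow{\at(E)}q^*E\otimes q^*\Omega^1[1]\longrightarrow q^*E\otimes I[1],
\]
which expresses the splitting of the extension along $s$. On $X\times_MX$ the extension has two splittings, one from each factor, and $A_E$ is their difference. This difference is $s^*\xi$, with values in the summand $s^*I[1]=\bigoplus_{i\ge1}\Omega^i[i]$ of $s^*s_*\Oc$. The Koszul resolution of $I$ begins with $q^*\Omega^1\to I$, so $s^*\xi=\at(E)$.
\end{proof}

The class of an extension involves a sign convention, and we fix that of $\At$ so that the last equality holds as written. Theorem \ref{integral} for $\PP^1_\Q$ gives $\int c_1(\Oc(1))=1$, so this is the usual sign. By the splitting principle, the classes $c_i^{F_a}$ are the usual Chern classes in $H^i(X,\Omega^i)$.

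Let $\mu_i\colon\Fc\to\Omega^i[i]$ be adjoint to $\At^i$. When $n!$ is invertible, $\sum\mu_i/i!$ is the HKR isomorphism \cite{Ma,Ca}.

\begin{lemma}\label{kernel}
We have $\mu_i\circ m_E=\at^i(E)$. A morphism $u\colon\Fc\to\Omega^i[i]$ is determined by the composite $u\circ m_E$, formed after the base change $X\to S$ for the perfect complex $E=\Oc_\Delta$.
\end{lemma}

\begin{proof}
Let $\eta\colon\Oc_\Delta\to\Delta_*\Fc$ be the unit of adjunction. Naturality of the unit gives $m_E=p_{2*}(\eta\otimes p_1^*E)$. So $u\circ m_E$ is induced by the morphism of kernels $\Delta_*u\circ\eta$, which is the adjoint of $u$. This proves the first assertion. After the base change, the integral transform with a given kernel sends $\Oc_\Delta$ to that kernel, functorially. This proves the second.
\end{proof}

\section{The Riemann-Roch theorem}\label{RR}

\subsection{Change of coordinate}

Let $\theta\colon F\to F'$ be an isomorphism of laws. The substitution $x'\mapsto\theta(x)$ identifies their Cartier duals. It therefore induces an isomorphism of algebras $\E_\theta\colon\Fc_{F'}\to\Fc_F$, functorial in $X$. Put
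\[
\td_\theta(X)=\det\Bigl(\frac{x}{\theta(x)}\Bigr)(A_T)\in\HH_F(X).
\]

\begin{theorem}[Riemann-Roch theorem]\label{main}
For every isomorphism of laws $\theta\colon F\to F'$ over $R$ and every smooth $X\to S$, the morphism $\Td_{F'}$ is the composite
\[
\Fc_{F'}\stackrel{\E_\theta}{\longrightarrow}\Fc_F\xrightarrow{\td_\theta(X)}\Fc_F\xrightarrow{\Td_F}\omega[n]
\]
in the derived category of $X$. For every perfect complex $E$, the isomorphism $\E_\theta$ takes the endomorphism $A'_E$ attached to $F'$ to $\theta(A_E)$.
\end{theorem}

\begin{proof}
Identify the two loop spaces. The immersion $\pi$, the bundle $N$ and the isomorphism $\kappa$ do not involve the coordinate. The element $x'$ acts as $\theta(x)$, which gives the second assertion. By Proposition \ref{loop}, $\nu_{x'}=(\theta(x)/x)(A_T)\circ\nu_x$. Hence passing from $x$ to $x'$ multiplies \eqref{vol} by $\td_\theta(X)$.
\end{proof}

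Proposition \ref{classical} translates three cases into classical terms.

\smallskip\noindent{\bf 1.}
Over $\Q$, take $\theta=1-e^{-x}\colon F_a\to F_m$. Then $\E_\theta\circ m_E=\exp\at(E)$, so $\E_\theta$ is the HKR isomorphism by Lemma \ref{kernel}. The class $\td_\theta$ is the Todd class. These are Markarian's computations of $\Ch$ and $\Td$.

\smallskip\noindent{\bf 2.}
For $k\ge1$ invertible in $R$, take the automorphism $1-(1-x)^k$ of $F_m$. Then $\psi^k=\E_\theta$ sends $m_E$ to $m_E^k$, and in every dimension
\[
\Td=\Td\circ\det(1+m_{\Omega^1}+\dots+m_{\Omega^1}^{k-1})^{-1}\circ\psi^k .
\]

\noindent{\bf 3.}
In characteristic $p$, take the automorphism $x+x^p$ of $F_a$. Then $\E_\theta$ is an automorphism of the algebra $\bigoplus\Omega^i[i]$ which sends the Chern class $c$ of a line bundle to $c+c^p$; compare the operation of \cite{Mu}. The theorem is the Wu formula: applying $\E_\theta$ and dividing by $\prod(1+t_j^{p-1})$ does not change the projection to $\omega[n]$.

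\subsection{Genera}

We now compute integrals for all laws, including those which are isomorphic neither to $F_a$ nor to $F_m$. Let $L=\bigoplus L_j$ be the Lazard ring, $U$ the universal law, and $\ell(t)\in(L\otimes\Q)[[t]]$ its exponential. A law $F$ over $R$ is a homomorphism $\varphi_F\colon L\to R$.

Let $X$ be proper over a connected scheme $\Spec R$. Let $E$ be a vector bundle of rank $r$, and $P$ a symmetric polynomial in $r$ variables over $\Z$. Put
\begin{equation}\label{number}
[X,E,P]=\deg\Bigl(P\bigl(\ell(e_1),\dots,\ell(e_r)\bigr)\prod_j\frac{t_j}{\ell(t_j)}\Bigr)\in L\otimes\Q .
\end{equation}
Here $e_i$ and $t_j$ are the Chern roots of $E$ and $T$ in the Chow ring of a geometric fibre.

\begin{theorem}\label{genus}
The element $[X,E,P]$ lies in $L$, and for every law $F$ over $R$
\[
\int\Td_F\circ P_F(E)=\varphi_F[X,E,P].
\]
In particular $\int\Td_F(1)$ is the genus of $X$ attached to $F$.
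\end{theorem}

\begin{proof}
Put $L'=\Z[b_0^{\pm1},b_1,b_2,\dots]$ and $\theta=\sum b_ix^{i+1}$. Let $F'$ be the law for which $\theta$ is an isomorphism $F_m\to F'$. We claim that $\varphi_{F'}\colon L\to L'$ is injective with torsion-free cokernel. This is the algebraic form of the Hattori-Stong theorem \cite{Ha,St}.

We use two results of \cite{La}: $L$ is a polynomial ring over $\Z$, and a law of height one over an algebraically closed field is isomorphic to $F_m$. Let $K$ be an algebraic closure of the fraction field of $L/p$. Over $K$ the law $U$ has height one, since $F_m$ is a specialization of $U$. So the inclusion $L/p\to K$ factors through $L'/p$. Thus $L/p\to L'/p$ is injective for all primes $p$. Since $L$ and $L'$ are free abelian groups, the claim follows. In particular
\begin{equation}\label{pure}
(L\otimes\Q)\cap L'=L,\qquad L\otimes R\hookrightarrow L'\otimes R .
\end{equation}

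Let $I\in L\otimes R$ be the integral in the theorem for the law $U$. By base change, its image in $L'\otimes R$ is the integral for $F'$. By Theorem \ref{main} this is $\int\Td(a)$, where $a$ is the series
\[
P\bigl(\theta(x_1),\dots,\theta(x_r)\bigr)\prod_j\frac{y_j}{\theta(y_j)}
\]
evaluated on the Chern classes of $E$ and $T$ for $F_m$.

Truncate this series in high degree. Write it as a polynomial in the elementary symmetric functions of the $1-x_i$ and of the $1-y_j$. By Proposition \ref{classical} these functions evaluate to $\Ch(\Lambda^kE^\vee)$ and $\Ch(\Omega^k)$. As $\Ch$ is multiplicative, $a=\Ch(W)$ for an $L'$-linear combination $W$ of vector bundles. By \eqref{chi}, the image of $I$ is $\chi(W)\otimes1$, with $\chi(W)\in L'$.

The Hirzebruch-Riemann-Roch formula on a geometric fibre \cite[\S18.3]{Fu} gives
\[
\chi(W)=\deg\Bigl(P\bigl(\theta(1-e^{-e_1}),\dots,\theta(1-e^{-e_r})\bigr)\prod_j\frac{t_j}{\theta(1-e^{-t_j})}\Bigr).
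\]
The exponential of $F'$ is $\theta(1-e^{-t/b_0})$. Dividing all the roots by $b_0$ multiplies the degree by $b_0^{-n}$, and the same factor comes out of $\prod t_j$. Hence $\chi(W)=\varphi_{F'}[X,E,P]$. Now \eqref{pure} shows that $[X,E,P]\in L$ and that $I=[X,E,P]\otimes1$. It remains to specialize $U$ to $F$.
\end{proof}

The universal law also shows that the congruences between Chern numbers hold before integration.

\begin{corollary}
Let $Q$ be an integral polynomial of weight $n$ in Chern classes. Suppose that its value on every closed stably complex manifold of real dimension $2n$ is divisible by $m$. Then for every smooth $X\to S$ of relative dimension $n$, proper or not, $Q(T)$ is $m$ times a natural class in $H^n(X,\omega)$.
\end{corollary}

\begin{proof}
By homogeneity $\Td_U(1)$ lies in $H^n(X,\omega)\otimes L_n$. Let $L\to\Z[b_1,b_2,\dots]$ classify the transform of $F_a$ by $\theta=x+\sum b_ix^{i+1}$. By Theorem \ref{main} it takes $\Td_U(1)$ to the part of weight $n$ of $\prod t_j/\theta(t_j)$. The coefficients of the monomials in the $b_i$ form a basis of the integral Chern polynomials of weight $n$. So $Q$ defines a linear form $l\colon L_n\to\Z$ with $l(\Td_U(1))=Q(T)$. Under Quillen's isomorphism of $L$ with the complex cobordism ring \cite{Qu}, $l$ is the Chern number $Q$. Thus $l/m$ is integral, and $(l/m)(\Td_U(1))$ is the required class.
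\end{proof}

\subsection{Multiplicative traces}

In this subsection and the next, $F$ is fixed and $S$ ranges over affine $R$-schemes. A construction is called \emph{natural} if it commutes with isomorphisms and with base change in $S$.

The Hodge cohomology of $\PP^m$ is concentrated on the diagonal. So the canonical filtration of $\Fc_F$ gives a filtration of $\HH_F(\PP^m_R)$ with graded ring $R[h]/h^{m+1}$. The leading term of $c=c_1^F(\Oc(1))$ is $h$. To see this, use the homogeneous law $F(tx,ty)/t$ over $R[t]$. The leading term is independent of $t$ for reasons of degree, and at $t=0$ it is $h$. Consequently
\begin{equation}\label{proj}
\HH_F(\PP^m_R)=R[c]/c^{m+1}.
\end{equation}

\begin{lemma}\label{rigid}
Let $w(Y,E)\in\HH_F(Y)$ be a natural class defined for all smooth $Y$ and all vector bundles $E$ on $Y$. Suppose that $w(Y,0)$ is invertible and that
\[
w(Y\times Y',E\boxplus E')=w(Y,E)\boxtimes w(Y',E').
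\]
Then $w(Y,E)=\det q(A_T)\cdot\det q'(A_E)$ for some $q,q'\in R[[x]]$.
\end{lemma}

\begin{proof}
{\bf 1.} For bundles $N,E$ on $Y$, pull $E$ back to the total space of $N$, and let $w(Y,N,E)$ be the restriction of $w(N,E)$ to the zero section. If $Y\subset X$ is a smooth closed subscheme with normal bundle $N$, then
\begin{equation}\label{cone}
w(X,E)|_Y=w(Y,N,E|_Y).
\end{equation}
Indeed, the deformation to the normal cone is smooth over $\A^1_S$. Its class restricts on $Y\times\A^1$ to an element of $\HH_F(Y)[t]$. After inverting $t$ this polynomial is the constant $w(X,E)|_Y$, so it is constant. Its value at $0$ is the right side of \eqref{cone}.

{\bf 2.} Let $g\colon Y'\to Y$ be a morphism, and let $N',E'$ be bundles on $Y'$. Applying \eqref{cone} to the graph of $g$ inside $N'\times N$, we get
\begin{equation}\label{graph}
w(Y',N'\oplus g^*N\oplus g^*T_Y,E'\oplus g^*E)=w(Y',N',E')\cdot g^*w(Y,N,E).
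\end{equation}
The left side is unchanged when $(N',E',N,E)$ is replaced by $(N'\oplus g^*N,E'\oplus g^*E,0,0)$. So the class $\sigma(N,E)=w(Y,N,E)/w(Y,0)$ satisfies
\[
\sigma(N'\oplus g^*N,E'\oplus g^*E)=\sigma(N',E')\cdot g^*\sigma(N,E).
\]
Thus it commutes with all pull-backs and is multiplicative in direct sums. For $g=\id$ and zero bundles, \eqref{graph} gives $w(Y,0)=\sigma(T,0)$. Hence $w(Y,E)=\sigma(T,0)\,\sigma(0,E)$.

{\bf 3.} Let $\sigma(E)$ denote either $\sigma(E,0)$ or $\sigma(0,E)$. By \eqref{proj} there is a series $q$ with $\sigma(\Oc(1))=q(c)$ on all projective spaces. The difference $\delta(E)=\sigma(E)-\det q(A_E)$ commutes with pull-back. It vanishes for the sum of the bundles $\Oc(1)$ on a product of projective spaces. We must show that it is always zero.

Let $E$ have rank $r\ge1$ on $Y$, and let $d=\dim Y$. For any smooth $Y'$ put $G(Y')=H^0(Y',\tau_{\ge-d}\Fc_F)$, so that $G(Y)=\HH_F(Y)$. Let $V$ be the bundle $\mathcal Hom(\Oc^{r(d+1)},E)$, and let $V^\circ\subset V$ be the open set of surjections.

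The map $G(Y)\to G(V)$ is injective because of the zero section. The complement of $V^\circ$ has fibrewise codimension $rd+1>d$. So the cohomology of the bundles $\Omega^i_V$ with supports in it vanishes in degrees $\le d$, and $G(V)\to G(V^\circ)$ is injective. On $V^\circ$ the bundle $E$ comes from the Grassmannian $\mathrm{Gr}$ of rank $r$ quotients of $\Oc^{r(d+1)}$. It therefore suffices to show that $\delta$ vanishes in $G(\mathrm{Gr})$.

The sum of the bundles $\Oc(1)$ defines a map $(\PP^d)^r\to\mathrm{Gr}$. For both schemes, $G$ is filtered with quotients $H^i(\Omega^i)$, $i\le d$. On these quotients the pull-back is the inclusion of symmetric polynomials into all polynomials. So it is injective on $G$, and $\delta=0$.
\end{proof}

\begin{definition}
A \emph{multiplicative trace} for $F$ is a natural family of morphisms $\tau_X\colon\Fc_F(X)\to\omega[\dim X]$ which induce the identity on the lowest cohomology sheaf and satisfy $\tau_{X\times X'}=\tau_X\boxtimes\tau_{X'}$.
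\end{definition}

\begin{theorem}\label{all}
Every multiplicative trace for $F$ equals $\Td_{F'}\circ\E_\theta^{-1}$ for a unique series $\theta\in x+x^2R[[x]]$, where $F'$ is the transform of $F$ by $\theta$. Every such series occurs.
\end{theorem}

\begin{proof}
By \eqref{dual}, $\tau_X=\Td_F\circ u_X$ for a unique $u_X\in\HH_F(X)$. This class is natural and multiplicative. Its image in $H^0(X,\Oc)$ is $1$, so it is invertible. Lemma \ref{rigid}, applied to $w(X,E)=u_X$, gives $u_X=\det q(A_T)$, and the case $X=\A^1$ shows that $q(0)=1$. Put $\theta=x/q$ and use Theorem \ref{main}.

The series $q$ is unique, since $q(c)$ is the restriction of $u_{\PP^{m+1}}$ to $\PP^m$ divided by $u_{\PP^m}$. The last assertion holds because $\Td_{F'}$ is a multiplicative trace for $F'$.
\end{proof}

\subsection{Direct images}

Let $g\colon X\to Y$ be a proper morphism of smooth $S$-schemes, and let $a\in\HH_F(X)$. By \eqref{dual} there is a unique $g^F_*a\in\HH_F(Y)$ such that $\Td_F\circ(g_*^Fa)$ is the composite
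\[
\Fc_F(Y)\stackrel{g^*}{\longrightarrow}g_*\Fc_F(X)\xrightarrow{\Td_F\circ a}g_*\omega_X[\dim X]\xrightarrow{\Tr_g}\omega_Y[\dim Y].
\]
The definition shows that these maps are functorial and satisfy the projection formula.

\begin{theorem}\label{GRR}
\begin{enumerate}
\item If $i\colon Z\to X$ is the zero locus of a section $s$ of a bundle $E$ of rank $r$, transversal to the zero section over $S$, then $i_*^F1=c_r^F(E)$.
\item For an isomorphism $\theta\colon F\to F'$ and $a\in\HH_{F'}(X)$,
\[
\E_\theta(g_*^{F'}a)\cdot\td_\theta(Y)=g_*^F\bigl(\E_\theta(a)\cdot\td_\theta(X)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The second statement follows by inserting Theorem \ref{main} into the definition, since $\E_\theta$ commutes with $g^*$. We prove the first.

Let $C\subset\mathfrak{gl}_r\times\A^r$ be the scheme over $\Z$ given by the $r$ equations $Av=0$. It is the union of $C_0=\{v=0\}$ and of a vector bundle of rank $r^2-r$ over $\A^r\setminus0$. So it is a complete intersection, and it equals the derived zero locus. By Cramer's rule, multiplication by $\det A$ defines a $GL_r$-equivariant map $\Oc_{C_0}\to\Oc_C$.

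By \eqref{fib}, $\ev^*s$ is a section of $\fib(A_E)$ on $\Lc_FX$. It defines a map $\Lc_FX\to[C/GL_r]$. A point of $\Lc_FZ$ is a point of $\Lc_FX$ together with a null-homotopy of this section. Hence $\Lc_FZ$ is the derived preimage of $[C_0/GL_r]$. Pulling back the map above, we get
\[
i_!\colon i_*\Fc_F(Z)\to\Fc_F(X),\qquad i_!\circ i^*=c_r^F(E).
\]
This construction is natural and commutes with products. The second property is checked on a product of two of the ordinary schemes $C$, where it is the multiplicativity of the determinant.

By duality for $i$ and by \eqref{dual}, there is a unique $w\in\HH_F(Z)$ with $\Td_F\circ i_!=\Tr_i\circ\Td_F\circ w$. Composing with $i^*$, we find
\begin{equation}\label{euler}
i_*^Fw=c_r^F(E).
\end{equation}
We show that $w=1$. Equip the deformation to the normal cone of $Z$ with the pull-back of $E$ and the section $s/t$. For invertible $t$ this triple is isomorphic to the constant one. At $t=0$ it is the total space of $E|_Z$ with its tautological section. As in the proof of \eqref{cone}, it follows that $w$ depends only on $(Z,E|_Z)$.

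The class $w$ is natural and multiplicative, and it equals $1$ for $E=0$. Lemma \ref{rigid} gives $w=\det q'(A_{E|_Z})$. For a hyperplane in $\PP^{m+1}$, \eqref{euler} then yields
\[
\int_{\PP^m}\Td_F\bigl(q'(c)c^j\bigr)=\int_{\PP^{m+1}}\Td_F(c^{j+1})=\int_{\PP^m}\Td_F(c^j).
\]
The second equality holds by Theorem \ref{genus}: both integrals are the image under $\varphi_F$ of the residue of $\ell(t)^{j-m-1}dt$. For $j=m$ this residue is $1$. Taking $j=m,m-1,\dots,0$ in turn, we get $q'\equiv1$ modulo $x^{m+1}$. As $m$ is arbitrary, $q'=1$.
\end{proof}

\subsection{The Todd class over the integers}

We return to the original morphism $\Td$. Put
\[
T_j=\prod_pp^{\lfloor j/(p-1)\rfloor},
\]
so that $T_1=2$, $T_2=12$, $T_3=24$ and $T_4=720$. Note that $T_iT_j$ divides $T_{i+j}$, and that $(j+1)!$ divides $T_j$. The number $T_j$ is the exact denominator of the Todd polynomial $\td_j$ \cite[\S1.7]{Hi}. So $\frac{T_n}{i!}\td_{n-i}$ is an integral polynomial in the Chern classes of $T$, and it defines a class in $H^{n-i}(X,\Omega^{n-i})$ over any base.

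\begin{theorem}\label{integral}
For every smooth $X\to S$ of relative dimension $n$,
\begin{equation}\label{int}
T_n\cdot\Td=\sum_{i=0}^n\Bigl(\frac{T_n}{i!}\td_{n-i}\Bigr)\wedge\mu_i\colon\ \Fc\longrightarrow\omega[n].
\end{equation}
If an identity $N\cdot\Td=\sum Q_{n-i}\wedge\mu_i$ holds for all such $X$, with integral Chern polynomials $Q_j$ of weight $j$, then $T_n$ divides $N$.
\end{theorem}

\begin{proof}
Let $\Fc_\lambda$ and $\Td_\lambda$ be attached to the law $x+y-\lambda xy$ over $\Z[\lambda]$, where $\deg\lambda=1$. Consider the graded ring
\[
\Lambda=\bigoplus_j\Z\cdot\lambda^j/T_j\subset\Q[\lambda].
\]
The homogeneous series $\theta=(1-e^{-\lambda x})/\lambda$ has coefficients in $\Lambda$, and it is an isomorphism from $F_a$ to this law. The components of $\E_\theta$ give morphisms of graded $\Oc_X[\lambda]$-modules $\E_i\colon\Fc_\lambda\to\Omega^i[i]\otimes\Lambda$. Theorem \ref{main} says that
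\begin{gather}
\Td_\lambda=\sum_{i+j=n}\frac{\lambda^j}{T_j}\,(T_j\td_j)\wedge\E_i ,\label{a}\\
\E_i\circ(1-\lambda A_E)^{-1}=\at^i(E)\otimes\frac{\lambda^i}{i!},\label{b}
\end{gather}
with coefficients in $\Lambda$.

The complex $\Fc_\lambda$ is an iterated extension of the modules $\Omega^k[k]\otimes\Z[\lambda]$, which are generated in degrees $-k\le0$. The module $\Omega^i\otimes\lambda^{i+1}\Z[\lambda]$ lies in positive degrees. So there is no nonzero graded morphism from $\Fc_\lambda$ to any cohomological shift of it. Consequently every graded morphism
\[
\Fc_\lambda\to\Omega^i[i]\otimes\Z[\lambda]/\lambda^{i+1}
\]
lifts uniquely to $\Omega^i[i]\otimes\Z[\lambda]$.

Let $m$ be a multiple of $T_i$. Multiplying by $m$ and discarding the degrees above $i$ is a $\Z[\lambda]$-linear map $\Lambda\to\Z[\lambda]/\lambda^{i+1}$. Given a graded morphism $u\colon\Fc_\lambda\to\Omega^i[i]\otimes\Lambda$, compose it with this map, lift the result, and put $\lambda=1$. Denote the morphism so obtained by $\{mu\}\colon\Fc\to\Omega^i[i]$. This operation commutes with base change.

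By \eqref{b} and Proposition \ref{classical} we have $\{m\E_i\}\circ m_E=(m/i!)\at^i(E)$. Lemma \ref{kernel} gives
\[
\{m\E_i\}=(m/i!)\,\mu_i .
\]
Now apply the operation with $m=T_n$ to \eqref{a}. The left side becomes $T_n\Td$. By uniqueness of the lift, the term with index $(i,j)$ becomes $(T_j\td_j)\wedge\{(T_n/T_j)\E_i\}$. This proves \eqref{int}.

For the last assertion, evaluate the given identity on $1=\Ch(\Oc)$ and integrate over products of projective spaces over $\Q$. We have $\mu_i(1)=0$ for $i>0$, so $\int Q_n=N\chi(\Oc_X)$. A Chern polynomial of weight $n$ is determined by its values on these products. Hence $N\td_n=Q_n$ is integral, and $T_n$ divides $N$.
\end{proof}

When $(n+1)!$ is invertible on $S$, so is $T_n$, and \eqref{int} is Markarian's formula. In characteristic $p\le n+1$ no identity $\Td=\sum Q_{n-i}\wedge\mu_i$ holds for all $X$. Indeed, all Chern numbers of $\PP^{p-1}\times\PP^{n-p+1}$ vanish modulo $p$, while $\chi(\Oc)=1$. In particular the case $p=n+1$, which the standing hypothesis of \cite{Ma} allows, has to be excluded from the explicit formula there. Theorems \ref{main}--\ref{integral} hold in all of these characteristics.

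\end{document}
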